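# A short proof of the classification of horospherical measures on invariant subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie, Smillie, Weiss and Ygouf proved that, on an $\mathrm{SL}_2(\mathbb R)$-orbit closure of translation surfaces, every horospherical Radon measure giving no mass to surfaces with horizontal saddle connections is a multiple of the special flat measure. We give a short proof that uses only mixing and textbook facts about flat surfaces. In particular, we do not quote the Minsky–Weiss nondivergence theorem. The nondivergence we need follows from two elementary lemmas about parallelograms.

## 1. Introduction

Let $G=\mathrm{SL}_2(\mathbb R)$. Let $\mathcal M^1$ be a $G$-orbit closure in a stratum of area-one translation surfaces, and let $m$ be its special flat probability measure. A measure is *saddle connection free* if almost every surface has no horizontal saddle connection. The other definitions are recalled in §2.

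**Theorem** ([SSWY, Theorems 1.1 and 1.2]). *The measure $m$ is horospherical and saddle connection free. Every saddle connection free horospherical Radon measure on $\mathcal M^1$, not assumed finite, is a constant multiple of $m$.*

### Previous work

The homogeneous prototype is due to Dani [D]. Lindenstrauss–Mirzakhani [LM] and Hamenstädt [H] treated the principal stratum, in the language of measured laminations. For general orbit closures, the only proof I know is that of [SSWY], which follows [LM] and ideas of Dani and Margulis [M]. Besides mixing of the geodesic flow, it uses:

1. the Minsky–Weiss nondivergence theorem [MW], whose proof rests on the saddle connection complexes of Kerckhoff–Masur–Smillie [KMS];
2. the Avila–Gouëzel–Yoccoz Finsler metric and its behaviour on stable leaves [AGY, AG], to control the thickness of flow boxes;
3. a Jacobian computation and distortion estimates, to compare the plaques of a box;
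4. the pointwise ergodic theorem for infinite measures;
5. an ergodic decomposition for the horospherical foliation, to pass from absolute continuity to equality.

### What is new

The theorem is not new. The contribution is a proof that needs none of these five ingredients.

- **Nondivergence is proved directly (§3).** We use saddle connections that have a parallelogram free of singularities on their right. Comparing two slopes bounds their number, and following the horizontal separatrices produces one. No complexes or induction on subsurfaces are needed. To my knowledge this argument is new.
- **There is no distortion to estimate (§4).** We remove the area constraint by horizontal dilation. Horospherical measures then become exact products $dx\,d\lambda(y)$ in linear coordinates, and one derivative bound on compact sets replaces the Finsler geometry.
- **Equality is obtained directly (§5).** Fatou's lemma gives finiteness and tightness. One inequality then identifies the measure, with no ergodicity assumption on it.

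Several ideas are borrowed. The plan of flowing backwards and applying mixing is that of [M, D, LM, SSWY]. Pigeonholing scales and comparing concentric time intervals come from [KMS, MW]. The use of Arzelà–Ascoli follows Coudène [C] and Schapira [S]. Lemma 5 is an elementary local form of the non-expansion estimate in [AG]. An effective relative of Proposition 6, based on exponential mixing, is [EMM2, Proposition 3.2].

Section 6, which is not needed for the Theorem, derives the other two main measure-theoretic results of [SSWY]. We do not treat their results on leaf closures.

## 2. Definitions and standard facts

Let $\mathcal H=\widetilde{\mathcal H}/\Gamma$ be a stratum. Here $\widetilde{\mathcal H}$ is the marked stratum, $\Gamma$ is the mapping class group of $(S,\Sigma)$, and $\Sigma\neq\emptyset$ is the set of singularities, including marked points. The horizontal and vertical periods $x,y\in H^1(S,\Sigma;\mathbb R)$ are local coordinates on $\widetilde{\mathcal H}$. The area is the intersection pairing $\langle x,y\rangle$, and a superscript $1$ denotes the area-one locus. We use the matrices acting by
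$$
g_t(x,y)=(e^tx,e^{-t}y),\qquad u_s(x,y)=(x+sy,y),\qquad a_r(x,y)=(rx,y).
$$

**Lifts.** For a bounded, compactly supported Borel function $\psi$ on $\widetilde{\mathcal H}$, put $\psi^\flat=\sum_{\gamma\in\Gamma}\psi\circ\gamma$. By proper discontinuity, this is a bounded, compactly supported function on $\mathcal H$. The lift of a Radon measure $\mu$ on $\mathcal H$ is defined by
$$\int_{\widetilde{\mathcal H}}\psi\,d\mu=\int_{\mathcal H}\psi^\flat\,d\mu .$$
We use the same symbol for a measure or function and its lift. Every $\chi\in C_c(\mathcal H)$ equals $\psi^\flat$ for some $\psi\in C_c(\widetilde{\mathcal H})$: take $\psi=\chi\psi_0/\psi_0^\flat$, where $\psi_0\in C_c(\widetilde{\mathcal H})$ and $\psi_0^\flat>0$ on $\operatorname{supp}\chi$.

**Orbit closures.** The setting of the Theorem is the following ([EM, EMM], as formulated in [SSWY, SY]). The preimage of $\mathcal M=\mathbb R_{>0}\mathcal M^1$ in $\widetilde{\mathcal H}$ is a locally finite union of *sheets*. Each sheet $L$ is a connected component of $\{x,y\in V\}$, for a subspace $V=V_L\subset H^1(S,\Sigma;\mathbb R)$ of a fixed dimension $d$.

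The special flat measure $m$ is the $G$-invariant ergodic probability measure obtained from Lebesgue measure by the cone construction. That is, with $dx$ and $dy$ suitably normalized Lebesgue measures on $V$,
$$
\int_0^\infty(\rho\,\mathrm{Id})_*m\;\rho^{2d-1}d\rho=dx\,dy\quad\text{on each sheet.}\tag{1}
$$

**Horospherical measures.** On $L^1$, the pair $([x],y)\in\mathbb P(V)\times V$ gives local coordinates. A *box* is a relatively compact open product set in these coordinates. Its *plaque* over $y$ is an open subset of the hyperplane $\{x\in V:\langle x,y\rangle=1\}$.

Contracting $dx$ with the radial vector field gives a translation-invariant measure $\mathrm{vol}_y$ on this hyperplane. Equivalently, in the polar coordinates $(r,x)\mapsto rx$,
$$
dx=r^{d-1}dr\;d\mathrm{vol}_y.\tag{2}
$$
A Radon measure $\nu$ on $\mathcal M^1$ is *horospherical* if, on every box of every sheet, its lift has the form $\int\mathrm{vol}_y\,d\lambda(y)$ for some measure $\lambda$. This is the definition of [SSWY, §3.3]. It has two immediate consequences.

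- The measure $(g_t)_*\nu$ is horospherical, because $g_t$ takes boxes to boxes and $\mathrm{vol}_y$ to $e^{-dt}\mathrm{vol}_{e^{-t}y}$.
- The measure $\nu$ is $u_s$-invariant. Indeed, $u_s$ acts along plaques by translations. So $s\mapsto\int_{L^1}\psi\circ u_s\,d\nu$ is constant near $0$ for $\psi\in C_c(L^1)$ supported in a box, and hence for all $\psi\in C_c(L^1)$ by a partition of unity. By the flow property it is constant.

**Standard facts.** We use the following four facts. For the first three see, for example, [MT, KMS].

- **(F1)** Every translation surface has a triangulation by saddle connections, and it persists on nearby surfaces.
- **(F2)** The set $K_\delta\subset\mathcal H^1$ of surfaces with no saddle connection shorter than $\delta>0$ is compact.
- **(F3)** On a surface with no horizontal saddle connection, every infinite horizontal ray is dense.
- **(F4)** An ergodic probability-preserving action of $G$ is mixing [HM]. Thus $m(h\cdot f\circ g_t)\to m(h)\,m(f)$ as $t\to\infty$, for all $f,h\in L^2(m)$.

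## 3. Nondivergence

Let $2\pi n$ be the sum of the cone angles at $\Sigma$. There are $n$ leftward and $n$ rightward horizontal separatrices. They cut a small neighbourhood of $\Sigma$ into $n$ upper and $n$ lower half-discs.

In Lemmas 1 and 2 and Proposition 3, the surface $q\in\mathcal H^1$ has no horizontal saddle connection. We regard saddle connections as open segments, oriented upwards. Write $\phi_t$ for the unit-speed rightward flow on the surface.

Call a saddle connection $\tau$ **$w$-clear** if no rightward ray from $\tau$ reaches $\Sigma$ in time less than $w$. Then $(z,t)\mapsto\phi_t(z)$ immerses the parallelogram $\tau\times[0,w)$ in the complement of $\Sigma$, and the immersion extends continuously to the closed parallelogram. The shear $u_s$ preserves the horizontal flow, so $\tau$ is $w$-clear on $q$ if and only if it is $w$-clear on $u_sq$.

**Lemma 1.** *For $0<w\le1$, at most $n^2$ saddle connections $\tau$ are $w$-clear and satisfy $|x(\tau)|<w/2$.*

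*Proof.* Otherwise two of them, $\tau\ne\tau'$, start in the same upper half-disc and end in the same lower half-disc. They are not parallel, since they would then coincide. Say $y(\tau')\le y(\tau)$, and put
$$\Delta=x(\tau')-x(\tau)\,\frac{y(\tau')}{y(\tau)},\qquad\text{so that }0<|\Delta|<w.$$

If $\Delta>0$, follow $\tau'$ up from the common initial point. If $\Delta<0$, follow it down from the common terminal point. In both cases $\tau'$ runs inside the parallelogram of $\tau$, and reaches a singularity at horizontal distance $|\Delta|$ to the right of $\tau$.

If $y(\tau')<y(\tau)$, this contradicts the clearness of $\tau$. If $y(\tau')=y(\tau)$, a horizontal side of the parallelogram contains a horizontal saddle connection of length at most $|\Delta|<1$, which is also excluded. ∎

**Lemma 2.** *Let $0<\eta\le\frac12$, and suppose $q$ has a saddle connection $\sigma$ of length $|\sigma|<\eta^{n+1}$. Then for some $w\in\{\eta^k/2:0\le k\le n\}$ there is a $w$-clear saddle connection $\tau$ with $|x(\tau)|<4\eta w$.*

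*Proof.* The points whose rightward unit segment meets $\sigma$ cover area at most $|\sigma|<1$. Choose a point outside this set whose horizontal leaf avoids $\Sigma$. By (F3) we can move it leftwards until it first meets $\sigma$. This gives $p\in\sigma$ such that
$$
\text{the leaf of $p$ avoids }\Sigma,\qquad\phi_t(p)\notin\sigma\quad\text{for }0<t\le1.\tag{3}
$$

Follow each leftward separatrix until it first meets $\sigma$, if it does. This gives at most $n$ points $p_i\in\sigma$, reached after lengths $\ell_i$. One of the $n+1$ intervals $[\eta^{k+1},\eta^k)$, $0\le k\le n$, contains no $\ell_i$. Put $R=\eta^k$ for this $k$. Cut $\sigma$ at those $p_i$ with $\ell_i<\eta R$, and let $\sigma'$ be the resulting open subsegment that contains $p$.

We claim that no rightward ray from $\sigma'$ reaches $\Sigma$ in time less than $R$. Suppose one does. Only finitely many do, so there is a least such time $\ell<R$, attained by some $p'\in\sigma'$.

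For $0<t<\ell$, the segment $\phi_t(\sigma')$ is parallel to $\sigma$ and avoids $\Sigma$. It is therefore either contained in $\sigma$ or disjoint from $\sigma$, and by (3) it is disjoint. Hence $p'$ is the first point at which some leftward separatrix meets $\sigma$. That is, $p'=p_i$ and $\ell=\ell_i$ for some $i$. Since $\ell_i<R$, the choice of $R$ gives $\ell_i<\eta R$. So $p'$ is a cut point, contradicting $p'\in\sigma'$. This proves the claim.

The parallelogram $\sigma'\times[0,R)$ is thus free of singularities. Each endpoint of $\sigma'$ is a singularity or a cut point. So the top and bottom sides each contain a singularity at distance less than $\eta R$ from their left end. The segment joining these two points in the parallelogram is a saddle connection $\tau$. It is $(1-\eta)R$-clear, and
$$|x(\tau)|\le|\sigma|+\eta R<2\eta R.$$
Take $w=R/2$. ∎

**Proposition 3.** *Let $0<\eta\le\frac1{16}$ and $K=K_{\eta^{n+1}}$. Then*
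$$\limsup_{T\to\infty}\frac1T\,\bigl|\{s\in[0,T]:u_sq\notin K\}\bigr|\le32\,n^2(n+1)\,\eta .$$

*Proof.* Fix one of the $n+1$ values of $w$ in Lemma 2. To each $w$-clear saddle connection $\tau$ of $q$, attach the concentric intervals
$$
I_\tau=\{s:|x(\tau)+sy(\tau)|<4\eta w\},\qquad J_\tau=\{s:|x(\tau)+sy(\tau)|<w/2\}.
$$
They are bounded, and $|I_\tau|=8\eta|J_\tau|\le\frac12|J_\tau|$. By Lemma 1 applied to $u_sq$, each $s$ lies in at most $n^2$ of the $J_\tau$.

In particular, the $\tau$ with $0\in J_\tau$ contribute a finite total length, independent of $T$. For any other $\tau$ such that $I_\tau$ meets $[0,T]$, the first quarter of $J_\tau$ lies in $[0,T]$. So $|I_\tau|\le32\eta\,|J_\tau\cap[0,T]|$. Summing over $\tau$ gives
$$\Bigl|[0,T]\cap\bigcup_\tau I_\tau\Bigr|\le32\eta\,n^2T+O(1).$$
By Lemma 2 applied to $u_sq$, every $s$ with $u_sq\notin K$ lies in some $I_\tau$, for one of the $n+1$ values of $w$. ∎

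**Corollary 4.** *For each $\varepsilon\in(0,1)$ there is a compact $K\subset\mathcal H^1$ such that every saddle connection free, $u_s$-invariant Radon measure $\nu$ on $\mathcal H^1$ satisfies*
$$\nu(K)\ge(1-\varepsilon)\,\nu(\mathcal H^1).$$
*In particular, every such $\nu$ is finite.*

*Proof.* Take $K$ from Proposition 3, with $\eta$ so small that the bound there is at most $\varepsilon$. It is compact by (F2). By invariance, for every $T>0$,
$$\nu(K)=\int\Bigl(\frac1T\int_0^T\mathbf 1_K(u_sq)\,ds\Bigr)d\nu(q).$$
Let $T\to\infty$ and apply Fatou's lemma. ∎

## 4. Mixing, uniformly over horospherical measures

### Product coordinates

Identify $(0,\infty)\times\mathcal H^1$ with $\mathcal H$ by $(r,q)\mapsto a_rq$. Then $r$ is the area, and $g_t$ acts on the second factor only. Extend functions and measures from $\mathcal H^1$ to $\mathcal H$ by
$$f(a_rq)=f(q),\qquad\hat\nu=r^{d-1}dr\otimes\nu .$$

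By (2), $\nu$ equals $\int\mathrm{vol}_y\,d\lambda(y)$ on a box $B$ if and only if
$$
\hat\nu=dx\,d\lambda(y)\quad\text{on }\bigcup_{r>0}a_rB.\tag{4}
$$
A *product chart* is a relatively compact subset of such a union that has the form $X\times Y$ in the coordinates $(x,y)$, with $X,Y\subset V$ open balls. Product charts cover each sheet.

If two distinct sheets $L,L'$ meet, then on their intersection $x$ lies in the proper subspace $V_L\cap V_{L'}$ of $V_L$. By (4), the intersection is $\hat\nu$-null for every horospherical $\nu$.

Since $a_r=\sqrt r\,g_{(\log r)/2}$ and $m$ is $g_t$-invariant, the substitution $r=\rho^2$ in (1) gives
$$
\hat m=2\,dx\,dy\quad\text{on each sheet.}\tag{5}
$$

### A derivative bound

Fix a norm on $H^1(S,\Sigma;\mathbb R)$. Write $\partial_v$ for the derivative in the direction $(0,v)$, which changes only $y$. A function on $\mathcal H^1$ is called smooth if its lift is smooth.

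**Lemma 5.** *Let $f\in C_c^\infty(\mathcal H^1)$, and let $Q\subset\widetilde{\mathcal H}$ be compact. There is $C$ such that $|\partial_v(f\circ g_t)|\le C\|v\|$ on $Q$, for all $v$ and all $t\ge0$.*

*Proof.* Write $|\sigma|_q$ for the length of a saddle connection $\sigma$ on $q$. First, there is $C_1$ such that
$$
|v(\sigma)|\le C_1\|v\|\,|\sigma|_q\qquad\text{for all }q\in Q\text{ and all saddle connections }\sigma\text{ of }q.\tag{6}
$$
To see this, triangulate $q$ and represent $v$ by the closed $1$-form that is constant on each triangle. Its size is $O(\|v\|)$, locally uniformly in $q$ by (F1). Integrate it along $\sigma$.

Second, there is $C_2$ such that, for all $p\in\widetilde{\mathcal H}$ with $\operatorname{area}(p)\in\operatorname{area}(Q)$,
$$
|\partial_vf(p)|\le C_2\max\{|v(\sigma)|:|\sigma|_p\le C_2\},\tag{7}
$$
where $\max\emptyset=0$. Such a bound holds near any given point, because $v$ is determined by its values on the edges of a triangulation. Both sides are unchanged by a change of marking. In the given range of areas the support of $f$ is compact modulo $\Gamma$, so one constant suffices.

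Now take $q\in Q$ and $p=g_tq$. Since $|\sigma|_q\le e^t|\sigma|_p$, inequalities (6) and (7) give
$$|\partial_v(f\circ g_t)(q)|=e^{-t}|\partial_vf(p)|\le e^{-t}\,C_2\cdot C_1\|v\|\,e^tC_2=C_1C_2^2\|v\|.\qquad∎$$

**Proposition 6.** *Let $f\in C_c^\infty(\mathcal H^1)$ and $\chi\in C_c(\mathcal H^1)$, and put $f_t=f\circ g_t-m(f)$. Then $\nu(\chi f_t)\to0$ as $t\to\infty$, uniformly over all horospherical probability measures $\nu$ on $\mathcal M^1$.*

*Proof.* Choose $b\in C_c(0,\infty)$ with $\int b(r)r^{d-1}dr=1$. Choose $\psi\in C_c(\widetilde{\mathcal H})$ with $\psi^\flat(a_rq)=b(r)\chi(q)$. Since sheets overlap in null sets,
$$\nu(\chi f_t)=\sum_L\int_L\psi f_t\,d\hat\nu ,$$
and only finitely many sheets meet $\operatorname{supp}\psi$. By a partition of unity on each of them, it suffices to treat one such integral, with $\psi\in C_c(X\times Y)$ for a product chart $X\times Y$.

By (4), this integral equals
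$$\int_YF_t\,d\lambda,\qquad\text{where}\quad F_t(y)=\int_X\psi(x,y)f_t(x,y)\,dx .$$
The functions $F_t$ do not depend on $\nu$. The mass $\lambda(Y)$ is bounded independently of $\nu$, because $|X|\,\lambda(Y)=\int_{\mathcal H}\mathbf 1_{X\times Y}^\flat\,d\hat\nu$ and $\hat\nu\{\text{area}\le A\}=A^d/d$. So it suffices to show that $F_t\to0$ uniformly.

The $F_t$, $t\ge0$, are uniformly bounded and supported in a fixed compact subset of $Y$. By Lemma 5 and the uniform continuity of $\psi$, they are equicontinuous. For bounded continuous $h$ on $Y$, regard $\psi(x,y)h(y)$ as a function on $\widetilde{\mathcal H}$ that vanishes off the chart. By (5),
$$
2\int_YF_th\,dy=\int_{\mathcal M^1}\Bigl(\int_0^\infty(\psi h)^\flat(a_rq)\,r^{d-1}dr\Bigr)f_t(q)\,dm(q).
$$
The function in parentheses is bounded and independent of $t$, so the right side tends to $0$ by (F4). Hence the only possible uniform limit of $F_t$ along a sequence $t\to\infty$ is $0$. By Arzelà–Ascoli, $F_t\to0$ uniformly. ∎

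## 5. Proof of the Theorem

By (4) and (5), $m$ is horospherical. If a point of a sheet has a horizontal saddle connection $\sigma$, then $x(\sigma)\ne0=y(\sigma)$. So $y$ lies in one of countably many proper subspaces of $V$, and by (5), $m$ is saddle connection free.

Now let $\nu\ne0$ be a saddle connection free horospherical Radon measure. It is $u_s$-invariant, so it is finite by Corollary 4. Normalize it to have mass one. Each $\nu_t=(g_{-t})_*\nu$ is then also a saddle connection free horospherical probability measure.

Fix $f\in C_c^\infty(\mathcal H^1)$ and $\varepsilon\in(0,1)$. Take $K$ from Corollary 4, so that $\nu_t(K)\ge1-\varepsilon$ for all $t$. Choose $\chi\in C_c(\mathcal H^1)$ with $\mathbf 1_K\le\chi\le1$. Then
$$
|\nu(f)-m(f)|=|\nu_t(f_t)|\le|\nu_t(\chi f_t)|+2\varepsilon\|f\|_\infty.\tag{8}
$$
By Proposition 6, the first term on the right tends to $0$ as $t\to\infty$. Since $\varepsilon$ and $f$ are arbitrary, $\nu=m$. ∎

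## 6. Two by-products

**Corollary 7** ([SSWY, Theorem 1.4 and the first part of Theorem 1.5]). *Let $\mu$ be a horospherical Radon measure on $\mathcal M^1$.*

*(a) If $\mu$ is a probability measure, then $(g_t)_*\mu\to m$ weak-$*$ as $t\to\infty$.*

*(b) If $\mu$ is invariant under the flow $g_t$, then it is a multiple of $m$.*

*Proof.* Let $E_c\subset\mathcal H^1$ be the set of surfaces with no horizontal saddle connection of length at most $c$. We first check that Proposition 3 holds for every $q\in E_1$, with the word "clear" reserved for non-horizontal saddle connections. The only step of §3 that needs a change is the construction of a point $p$ satisfying (3).

Cut $q$ along its horizontal saddle connections. By the classical decomposition [St, §11], each piece is either a cylinder of closed leaves or minimal, meaning that every infinite horizontal ray in it is dense in it. So in any piece met by $\sigma$, every nonsingular leaf meets $\sigma$ when followed leftwards. If $\sigma$ meets every piece, the original argument applies.

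Otherwise, some horizontal saddle connection $\alpha$ has a piece met by $\sigma$ on one side and a piece missed by $\sigma$ on the other. Then $\sigma$ does not cross $\alpha$, and $|\alpha|>1$. A nonsingular leaf in the first piece that runs close enough to $\alpha$ therefore contains a closed unit segment missing $\sigma$. Following that leaf leftwards to $\sigma$ gives $p$.

The proof of Corollary 4 now gives $\nu(K)\ge(1-\varepsilon)\nu(E_1)$ for every $u_s$-invariant Radon measure $\nu$. Apply this to $\mu_t=(g_t)_*\mu$. Since $\mu_t(E_1)=\mu(E_{e^{-t}})$ increases to $\mu(\mathcal M^1)$, we obtain
$$\liminf_{t\to\infty}\mu_t(K)\ge(1-\varepsilon)\,\mu(\mathcal M^1).\tag{9}$$
For (a), write $\mu_{2t}(f)-m(f)=\mu_t(f_t)$ and estimate as in (8), using (9). For (b), inequality (9) shows that $\mu$ is finite, so (a) applies after normalization. ∎

## References

[AG] A. Avila, S. Gouëzel, *Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichmüller flow*, Ann. of Math. 178 (2013), 385–442.

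[AGY] A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006), 143–211.

[C] Y. Coudène, *A short proof of the unique ergodicity of horocyclic flows*, Contemp. Math. 485 (2009), 85–89.

[D] S. G. Dani, *Invariant measures of horospherical flows on noncompact homogeneous spaces*, Invent. Math. 47 (1978), 101–138.

[EM] A. Eskin, M. Mirzakhani, *Invariant and stationary measures for the SL(2,ℝ) action on moduli space*, Publ. Math. IHÉS 127 (2018), 95–324.

[EMM] A. Eskin, M. Mirzakhani, A. Mohammadi, *Isolation, equidistribution, and orbit closures for the SL(2,ℝ) action on moduli space*, Ann. of Math. 182 (2015), 673–721.

[EMM2] A. Eskin, M. Mirzakhani, A. Mohammadi, *Effective counting of simple closed geodesics on hyperbolic surfaces*, J. Eur. Math. Soc. 24 (2022), 3059–3108.

[H] U. Hamenstädt, *Invariant Radon measures on measured lamination space*, Invent. Math. 176 (2009), 223–273.

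[HM] R. Howe, C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979), 72–96.

[KMS] S. Kerckhoff, H. Masur, J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. 124 (1986), 293–311.

[LM] E. Lindenstrauss, M. Mirzakhani, *Ergodic theory of the space of measured laminations*, Int. Math. Res. Not. (2008).

[M] G. A. Margulis, *On Some Aspects of the Theory of Anosov Systems*, Springer, 2004.

[MT] H. Masur, S. Tabachnikov, *Rational billiards and flat structures*, Handbook of Dynamical Systems 1A, North-Holland, 2002, 1015–1089.

[MW] Y. Minsky, B. Weiss, *Nondivergence of horocyclic flows on moduli space*, J. Reine Angew. Math. 552 (2002), 131–177.

[S] B. Schapira, *A short proof of unique ergodicity of horospherical foliations on infinite volume hyperbolic manifolds*, Confluentes Math. 8 (2016), 165–174.

[SSWY] J. Smillie, P. Smillie, B. Weiss, F. Ygouf, *Horospherical dynamics in invariant subvarieties*, Adv. Math. 451 (2024), 109783. Numbering follows arXiv:2303.07188.

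[St] K. Strebel, *Quadratic Differentials*, Springer, 1984.

[SY] J. Smillie, F. Ygouf, *Geometric structures, orbit closures and invariant measures in moduli spaces*, arXiv:2610.36893.
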